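# Limit laws for the critical points of nonsmooth empirical risks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth loss, each nondegenerate critical point of the population risk produces exactly one critical point of the empirical risk. We determine what replaces this correspondence for piecewise smooth losses. Near an isolated critical point, the numbers of empirical critical points of each index converge jointly in distribution, with explicit limiting means. Near an $m$-dimensional critical manifold, the counts divided by $n^{m/2}$ converge to weighted local times of a Gaussian field. We obtain exact constants for a ReLU unit, $k$-means clustering and two formulations of phase retrieval.

*MSC:* Primary 62F12; secondary 60F05, 60D05, 62H30, 90C26.

*Keywords:* Empirical risk landscape; local time; M-estimation; Poisson hyperplane process; spurious local minima.

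## 1. Introduction

Many estimators are computed by local descent on an empirical risk whose loss has kinks. Examples include $k$-means clustering, networks of ReLU units and real phase retrieval. Such a risk can have local minima that are absent from the population risk. Steinley (2003) documented the abundance of local optima in $k$-means. Auer, Herbster and Warmuth (1996) constructed samples on which a single neuron has exponentially many. Jin et al. (2018) designed algorithms to avoid minima created by sampling. There has been no general theory of how many such minima a random sample produces.

For smooth losses the question is settled. Mei, Bai and Montanari (2018) matched empirical and population critical points one to one, preserving the index. Two obstacles arise when the loss has kinks. First, part of the population curvature is carried by the kinks, so the empirical Hessian need not approach the population Hessian. Second, distinct critical points may be only $O(1/n)$ apart, far below the scale that uniform laws resolve.

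General results for nonsmooth losses locate the critical points without counting them (Davis and Drusvyatskiy, 2022; Ruan, 2024). Kac–Rice formulas give exponential growth rates of counts for smooth losses in high dimension (Maillard, Ben Arous and Biroli, 2020; Asgari, Montanari and Saeed, 2025). Lederman et al. (2026) showed that Lloyd's algorithm has abundant fixed points in noisy high-dimensional mixtures. A one-dimensional precedent for our results is due to Nair, Shepp and Klass (1986), who obtained geometric limit laws for crossings of empirical distribution functions.

The closest work is that of Wang, Díaz and Jiang (2026). They asked whether a benign population landscape transfers to the sample in nonsmooth problems, and gave a counterexample. For robust phase retrieval in dimension $p\ge4$, they proved that the mean number of spurious minima is at least $c_pn^{p/2-1}$, and that one exists with asymptotic probability at least $0.136$. They apply a local limit theorem and a second moment calculation to a selected family of minima in that model. We use these two tools as well.

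We count all the critical points near a population critical set, for a general piecewise smooth loss, and derive their limit law. The population Hessian splits as $V=H+A_+-A_-$, with contributions from the smooth pieces, the convex kinks and the concave kinks. At an isolated critical point with $H\succeq0$, the limiting numbers $N_j$ of critical points of index $j$ satisfy
$$\sum_j\lambda^jEN_j=\frac{\det(H+A_++\lambda A_-)}{|\det V|}.$$
In this setting a population minimum produces a unique empirical minimum exactly when $A_-=0$. For critical manifolds we obtain a local time limit. It gives the exact constant and the limit law in the example of Wang, Díaz and Jiang. It also shows that the real amplitude loss for phase retrieval has spurious minima with nonvanishing probability. They report the existence of such minima as a question left open by McRae (2026).

Section 2 gives the model and Section 3 defines the counts. Section 4 localizes the critical points, and Section 5 contains the limit theorems. Applications follow in Section 6 and open questions in Section 7. Three proofs are deferred to appendices.

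## 2. Data and model

Let $Z,Z_1,\dots,Z_n$ be i.i.d. in a Polish space, and let $\Theta\subset\mathbb R^p$ be open, with $p$ fixed. For an integrable loss $\ell$, put
$$R_n(\theta)=n^{-1}\sum_{i=1}^n\ell(\theta,Z_i),\qquad R(\theta)=E\ell(\theta,Z).$$
We work near a compact smooth manifold $\mathcal M\subset\Theta$, without boundary and of dimension $m<p$. The case $m=0$ means a single point $\theta_0$.

The tangent and normal spaces at $x\in\mathcal M$ are $\mathcal T_x$ and $\mathcal N_x$, and $\Pi_x$ is the projection onto $\mathcal T_x$. The point of $\mathcal M$ nearest to $\theta$ is $\pi\theta$. A prime denotes transpose. Constants $c,C$ do not depend on $n$ or $\theta$.

**C1.** The map $\ell(\cdot,z)$ is continuous. There are switching functions $u_1,\dots,u_L$ and pieces $f_\sigma$, $\sigma\in\{0,1\}^L$, such that $\ell=f_\sigma$ wherever $\sigma=(1\{u_l>0\})_{l\le L}$. These functions and their first three $\theta$-derivatives are continuous in $(\theta,z)$. The derivatives are bounded by a continuous $B(z)\ge1$, and $B=B(Z)$ has all moments.

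**C2.** For every $l$:

- (a) $E[B^k;\,|u_l(\theta,Z)|\le\varepsilon]\le C_k\varepsilon$ for all $k\ge0$, $\varepsilon>0$ and $\theta\in\Theta$.
- (b) For each $x\in\mathcal M$ there is a finite measure $\mu_{l,x}$ such that
$$\varepsilon^{-1}E\psi\big(Z,u_l(\theta,Z)/\varepsilon\big)\to\iint\psi(z,s)\,\mu_{l,x}(dz)\,ds\qquad(\theta\to x,\ \varepsilon\downarrow0)$$
for every bounded continuous $\psi$ that vanishes for large $|s|$.
- (c) For $\mu_{l,x}$-almost every $z$, we have $\nabla u_l(x,z)\ne0$ and no other switching function vanishes at $(x,z)$.

Let $g(\theta,z)$ be the gradient of the piece in force at $(\theta,z)$, and put $H(x)=E\nabla^2\ell(x,Z)$. By (b), $\mu_{l,x}$ is carried by $\{u_l(x,\cdot)=0\}$. By (c), for almost every such $z$ only two pieces occur near $x$: a piece $f_+$ where $u_l>0$ and a piece $f_-$ where $u_l\le0$. They agree on $\{u_l=0\}$, so
$$\nabla f_+(x,z)-\nabla f_-(x,z)=\kappa w,\qquad w=\nabla u_l(x,z),$$
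for a scalar $\kappa$. The kink is convex if $\kappa>0$ and concave if $\kappa<0$.

Let $\nu_x$ be the sum over $l$ of the images of $\mu_{l,x}$ under $z\mapsto(w,\kappa)$. With $\kappa_\pm=\max(\pm\kappa,0)$, define
$$A_\pm(x)=\int\kappa_\pm ww'\,d\nu_x,\qquad V=H+A_+-A_-,\qquad\Gamma(x,v)=\int|w'v|\,\kappa^2ww'\,d\nu_x.$$
Lemma 4.1 shows that $V(x)=\nabla^2R(x)$. We call a random vector $Y$ *nonlattice* if $|Ee^{i\omega'Y}|<1$ for all $\omega\ne0$.

**C3.** For $x\in\mathcal M$, $\nabla R(x)=0$ and $\ker V(x)=\mathcal T_x$.

**C4.** For $x\in\mathcal M$, $g(x,Z)$ is nonlattice.

**C4′.** Condition C4 holds together with the following.

- (a) For distinct $x,\tilde x\in\mathcal M$ within some fixed distance, $(g(x,Z),g(\tilde x,Z))$ is nonlattice. For every $l$ and $\mu_{l,x}$-almost every $z$, no switching function vanishes at $(\tilde x,z)$.
- (b) There are orthogonal projections $P_\theta$, continuous in $\theta$ and possibly zero, with range in $\mathcal N_{\pi\theta}$ and
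$$|P_\theta\{g(\tilde\theta,z)-g(\theta,z)\}|\le B(z)|\tilde\theta-\theta|.$$
For $x\in\mathcal M$ and nonzero $v\in\mathcal T_x$, the matrix $\Gamma(x,v)$ is positive definite on $\ker P_x$. The vector $(g(x,Z),P_x\nabla^2\ell(x,Z)v)$ has nonsingular covariance on $\mathbb R^p\times\operatorname{ran}P_x$.

**C5.** The $u_l$ and $f_\sigma$ are polynomials in $\theta$ of bounded degree.

Condition C2 says that the kinks have a density and rarely coincide. Condition C3 is the usual nondegeneracy, and it allows minima, maxima and saddles. Condition C4 is needed for a local limit theorem. Condition C4′ is used only when $m\ge1$. It requires the gradient to be rough along $\mathcal M$, while $P_\theta$ allows for directions in which it does not jump. Condition C5 bounds the counts on rare degenerate samples.

## 3. Critical points

A point is *critical* if zero belongs to the Clarke subdifferential of $R_n$, the convex hull of limits of nearby gradients. It is *nondegenerate* if there are $C^2$ coordinates centered at it in which
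$$R_n=f(t)+\sum_{i=1}^q\epsilon_i|t_i|,\qquad\epsilon_i=\pm1.$$
Here $f$ is $C^2$ with $|\partial_if(0)|<1$ for $i\le q$. Its restriction to $\{t_1=\dots=t_q=0\}$ must have zero gradient and nonsingular Hessian at the origin.

The *index* is the number of negative $\epsilon_i$ plus the number of negative eigenvalues of that Hessian; compare Agrachev, Pallaschke and Scholtes (1997). A nondegenerate critical point is isolated, and it is a local minimum exactly when its index is zero.

Fix a sufficiently small closed neighborhood $U$ of $\mathcal M$. Let $N_{n,j}$ be the number of nondegenerate critical points of index $j$ in $U$, and put $N_n=(N_{n,0},\dots,N_{n,p})$. Let $D_n$ count those connected components of the set of degenerate critical points that meet $U$.

We count cube by cube. Put $Q=[0,1)^p$ and $Q_\theta=\theta+Q/n$. Let $\mathbb G_n$ consist of the $\theta\in n^{-1}\mathbb Z^p$ for which $\overline{Q_\theta}$ meets $U$. Let $I_\theta$ indicate that $\overline{Q_\theta}$ contains a critical point.

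Call $z$ *$(\theta,\varepsilon)$-near* if $|u_l(\theta,z)|\le\varepsilon B(z)$ for some $l$. Otherwise a single piece is in force on the ball of radius $\varepsilon$ about $\theta$. On $\{i\le B<i+1\}$ we have $B^k\le i^{-3}B^{k+3}$. Applying C2(a) and summing over $i$ gives
$$E[B^k;\ Z\text{ is }(\theta,\varepsilon)\text{-near}]\le C_k\varepsilon.\tag{1}$$
With $r=2\sqrt p$, define
$$S(\theta)=\sum_ig(\theta,Z_i),\qquad T_\theta=1+\sum_iB(Z_i)\big[r/n+2\cdot1\{Z_i\text{ is }(\theta,r/n)\text{-near}\}\big].$$
By (1) and Rosenthal's inequality, each moment of $T_\theta$ is bounded uniformly in $n$ and $\theta$.

**Lemma 3.1.** *If $I_\theta=1$, then $|S(\theta)|\le T_\theta$. Under C5, the critical set in $\overline{Q_\theta}$ has at most $CT_\theta^C$ connected components.*

*Proof.* Every Clarke subgradient of $nR_n$ on $\overline{Q_\theta}$ lies within $T_\theta$ of $S(\theta)$. This proves the first claim.

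At most $T_\theta$ observations are near. Around the cube, $R_n$ is a polynomial of bounded degree on each of the $O(T_\theta^p)$ realizable sign conditions of their switching functions. By Carathéodory's theorem, criticality is expressed from the graph of $R_n$ by a first-order formula in a fixed number of variables. When the degrees and the number of variables are fixed, the number of components of a set so defined is polynomial in the number of defining polynomials. This follows from quantifier elimination and the bounds for sign conditions in Basu, Pollack and Roy (2006, Chapters 7 and 14). ∎

## 4. Localization and rates

From now on we assume C1–C4, and C4′ when $m\ge1$. For $m=0$ set $P_\theta=0$. For nearby points $\theta,\tilde\theta$, write
$$h=|\tilde\theta-\theta|,\qquad\Delta=g(\tilde\theta,Z)-g(\theta,Z),\qquad d_\theta=1+\sqrt n\operatorname{dist}(\theta,\mathcal M).$$
The next two results are proved in Appendices A and B.

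**Lemma 4.1.**

*(a) We have $\nabla R(\theta)=Eg(\theta,Z)$, and $E[B^j|\Delta|^k]\le C_{j,k}h$ for $j\ge0$, $k\ge1$.*

*(b) If $\theta,\tilde\theta\to x\in\mathcal M$ and $(\tilde\theta-\theta)/h\to v$, then $E\Delta/h\to V(x)v$ and $E\Delta\Delta'/h\to\Gamma(x,v)$.*

*(c) There are $c,\delta_1>0$ such that the following holds for distinct $\theta,\tilde\theta$ within $3\delta_1$ of a point $x\in\mathcal M$. If $\tilde\theta-\theta\in\mathcal N_x$, then*
$$|(I-\Pi_x)E\Delta|\ge ch.\tag{2}$$
*In general, either $|E\Delta|\ge ch$, or for all $\omega,\tilde\omega$,*
$$\operatorname{Var}\{\omega'g(\theta,Z)+\tilde\omega'\Delta\}\ge c\{|\omega|^2+h|(I-P_\theta)\tilde\omega|^2+h^2|P_\theta\tilde\omega|^2\}.\tag{3}$$

We take $\delta_1$ below the distance in C4′(a), and the width of $U$ below $\delta_1/8$.

**Proposition 4.2.** *Let $k\ge0$ and $\theta,\tilde\theta\in\mathbb G_n$. For large $n$:*

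*(a) $E[T_\theta^kI_\theta]\le C_kn^{-p/2}d_\theta^{-k}$.*

*(b) If $m=0$, then $E[I_\theta I_{\tilde\theta}]\le C_kn^{-p/2}d_\theta^{-k}(1+nh)^{-k}$.*

*(c) If $m\ge1$ and $0<h\le\delta_1$, then $E[(T_\theta T_{\tilde\theta})^kI_\theta I_{\tilde\theta}]\le C_k(nh)^{-p}d_\theta^{-k}$. For $\delta\le\delta_1$, the sum of the left side over all pairs with $0\le h\le\delta$ is at most $C_kn^{m/2}(1+n\delta)^{m/2}$.*

**Theorem 4.3 (rates).** *If $m=0$, all critical points in $U$ lie within $O_P(n^{-1/2})$ of $\theta_0$ and within $O_P(n^{-1})$ of one another.*

*Proof.* Take $k=p+1$ in Proposition 4.2. The points $\sqrt n(\theta-\theta_0)$ form a grid with cells of volume $n^{-p/2}$. Hence, for $K\ge1$,
$$\sum_{\sqrt n|\theta-\theta_0|>K}EI_\theta\le\frac CK,\qquad\sum_{n|\theta-\tilde\theta|\ge K}E[I_\theta I_{\tilde\theta}]\le\frac CK.\tag{4}$$
A union bound completes the proof. ∎

## 5. Weak convergence

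Fix $x\in\mathcal M$. Let $\{(s_i,w_i,\kappa_i)\}$ be a Poisson process with intensity $ds\otimes\nu_x$. For $y\in\mathbb R^p$, define
$$F_y(t)=y't+\tfrac12t'Ht+\sum_i\kappa_i\big[(s_i+w_i't)_+-1\{s_i>0\}(s_i+w_i't)\big].$$
On a ball about the origin, only the finitely many hyperplanes $\{s_i+w_i't=0\}$ that meet the ball contribute.

Let $\tilde N_j(A)$ count the nondegenerate critical points of $F_y$ of index $j$ in $A$, and let $\tilde N(A)$ be the vector of these counts. Write $\mathbb E_x=E\int_{\mathbb R^p}dy$ and set
$$\rho_j(x)=\mathbb E_x\tilde N_j(Q).$$

For a matrix $\Omega$ with columns $w_1,\dots,w_q$, let $H_\Omega$ be the restriction of the quadratic form $H$ to $\ker\Omega'$. Put $D_H(\Omega)=\det(\Omega'\Omega)\det H_\Omega$, with empty determinants equal to one. Let $\operatorname{ind}H_\Omega$ be its number of negative eigenvalues. The following theorem is proved in Appendix C.

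**Theorem 5.1 (intensities).** *We have*
$$\rho_j=\sum_{q=0}^p\frac1{q!}\int|\kappa_1\cdots\kappa_qD_H(\Omega)|\;1\big\{\#\{i:\kappa_i<0\}+\operatorname{ind}H_\Omega=j\big\}\,d\nu_x^{\otimes q}.\tag{5}$$
*In particular,*
$$\sum_j\rho_j\lambda^j=\begin{cases}\det(H+A_++\lambda A_-)&\text{if }H\succeq0,\\ \det(A_++\lambda A_--\lambda H)&\text{if }H\preceq0.\end{cases}\tag{6}$$

The main results are Theorems 5.2 and 5.4.

**Theorem 5.2 (an isolated critical point).** *Assume C1–C4 with $m=0$. Then $\Pr(D_n=0)\to1$, and $N_n$ converges in distribution to a vector $N$ of nonnegative integers. For a nonzero vector $\mathbf k$ and any $j$ with $k_j>0$,*
$$\Pr(N=\mathbf k)=\frac{\mathbb E_{\theta_0}\big[\tilde N_j(Q)\,1\{\tilde N(\mathbb R^p)=\mathbf k\}\big]}{k_j\,|\det V|}.\tag{7}$$
*Moreover, $EN_j=\rho_j/|\det V|$. Under C5, $EN_{n,j}\to EN_j$.*

**Corollary 5.3.** *Suppose also that $H\succeq0$. If $V\succ0$, the probability that $R_n$ has a unique local minimum in $U$ tends to one if and only if $A_-=0$. If $H+A_+\succ0$, then $R_n$ has a local minimum in $U$ with positive limiting probability, even when $\theta_0$ is a saddle point or maximum of $R$.*

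*Proof.* We have $EN_0=\det(H+A_+)/|\det V|$, which gives the second claim. If $V\succ0$, the uniform law of large numbers gives $N_0\ge1$ almost surely. Also $EN_0=\det(I+V^{-1}A_-)$, which equals one exactly when $A_-=0$. ∎

Let $G$ be the centered Gaussian field on $\mathcal M$ with the covariance of $g(\cdot,Z)$. For $m\ge1$, let $q(x)$ be the density of $\Pi_xG(x)$ at zero, and put $\chi_\varepsilon(y)=(2\pi\varepsilon^2)^{-m/2}e^{-|y|^2/(2\varepsilon^2)}$. The local time of the tangential field at zero, with bounded weight $c$, is
$$\mathcal L(c)=\lim_{\varepsilon\downarrow0}\int_{\mathcal M}c(x)\chi_\varepsilon(\Pi_xG(x))\,dx;$$
see Geman and Horowitz (1980). The proof below shows that this limit exists in $L^2$.

**Theorem 5.4 (a critical manifold).** *Assume C1–C3, C4′ and C5 with $m\ge1$. Put $c_j(x)=\rho_j(x)/|\det(V(x)|_{\mathcal N_x})|$. Then $ED_n=o(n^{m/2})$,*
$$n^{-m/2}N_n\leadsto\big(\mathcal L(c_0),\dots,\mathcal L(c_p)\big),$$
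*and*
$$n^{-m/2}EN_{n,j}\to E\mathcal L(c_j)=\int_{\mathcal M}c_j(x)q(x)\,dx.$$

### 5.1 A preliminary local limit theorem

Fix an integer $K\ge1$ and put $W_K=[-K,K)^p$. The *record* $\mathcal P_n(\theta)$ describes the critical points of $t\mapsto R_n(\theta+t/n)$. It is the symbol $\dagger$ if one of them in $\overline{W_K}$ is degenerate. Otherwise it lists the number of each index in each unit lattice cube of $W_K$. Let $\mathcal P$ be the corresponding record of $F_y$.

Write $\varphi_x$ and $\varphi_{x,\tilde x}$ for the densities of $G(x)$ and $(G(x),G(\tilde x))$.

**Proposition 5.5.** *Let $\psi,\tilde\psi$ be bounded functions that vanish on the empty record. Suppose that $x,\tilde x\in\mathcal M$ and $\sqrt n(\theta_n-x)\to a$.*

*(a) We have $n^{p/2}E\psi(\mathcal P_n(\theta_n))\to\varphi_x(V(x)a)\,\mathbb E_x\psi(\mathcal P)$. Also $\mathbb E_x1\{\mathcal P=\dagger\}=0$.*

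*(b) Let $\chi\ge0$ be the Fourier transform of a finite measure. Inserting $\chi(S(\tilde x)/\sqrt n)$ in the expectation multiplies the limit by $E[\chi(G(\tilde x))\mid G(x)=-V(x)a]$.*

*(c) If $0<|x-\tilde x|\le\delta_1$ and $\sqrt n(\tilde\theta_n-\tilde x)\to\tilde a$, then*
$$n^pE[\psi(\mathcal P_n(\theta_n))\tilde\psi(\mathcal P_n(\tilde\theta_n))]\to\varphi_{x,\tilde x}(V(x)a,V(\tilde x)\tilde a)\,\mathbb E_x\psi(\mathcal P)\,\mathbb E_{\tilde x}\tilde\psi(\mathcal P).$$

The proof is in Section 5.3. Under C5, Lemma 3.1 and Proposition 4.2 bound all moments of the counts in one or two cubes on these scales. Truncation therefore extends the proposition to the number $\xi_{\theta,j}$ of nondegenerate critical points of index $j$ in $Q_\theta\cap U$, with $\rho_j(x)$ in place of $\mathbb E_x\psi$. It also extends (a) to the number of degenerate components in $\overline{Q_\theta}$, with limit zero.

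### 5.2 Proofs of Theorems 5.2 and 5.4

**Proof of Theorem 5.2.** Proposition 5.5(a) and dominated convergence, justified by Proposition 4.2(a), give
$$\sum_{\theta\in\mathbb G_n:\ \sqrt n|\theta-\theta_0|\le K}E\psi(\mathcal P_n(\theta))\to\gamma_K\,\mathbb E_{\theta_0}\psi(\mathcal P).\tag{8}$$
Here $\gamma_K=\int_{|a|\le K}\varphi_{\theta_0}(Va)\,da$, which increases to $1/|\det V|$.

Taking $\psi=1\{\dagger\}$ and using (4) gives $\Pr(D_n>0)\to0$. In the remaining choices we set $\psi(\dagger)=0$. Taking $\psi=\min\{M,\sum_j\tilde N_j(Q)\}$ gives
$$\limsup_n\Pr\Big(\sum_jN_{n,j}\ge M\Big)\le\frac{\sum_j\rho_j}{M|\det V|}.$$
Thus $N_n$ is tight.

Now fix $\mathbf k$ with $k_j>0$. We have the identity
$$1\{N_n=\mathbf k\}=\sum_{\theta\in\mathbb G_n}k_j^{-1}\xi_{\theta,j}1\{N_n=\mathbf k\}.$$
Compare it with (8) for $\psi=k_j^{-1}\tilde N_j(Q)1\{\tilde N(W_K)=\mathbf k\}$. In both sums the term at $\theta$ is at most $I_\theta$. The terms agree unless the record is $\dagger$ or a critical point in $U$ lies outside the window about $\theta$. By (4),
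$$\Pr(N_n=\mathbf k)=\gamma_K\mathbb E_{\theta_0}\psi(\mathcal P)+O(1/K)+o(1).$$
Let $n\to\infty$ and then $K\to\infty$. Since $\tilde N_j(Q)$ is integrable, this proves (7), and tightness gives weak convergence.

To compute the mean, we must exclude infinite values of $\tilde N(\mathbb R^p)$. Apply Propositions 5.5(a) and 4.2(b) with $a=0$. For nonzero $v\in\mathbb Z^p$ they give
$$\mathbb E_{\theta_0}1\{\tilde N(Q)\ne0,\ \tilde N(v+Q)\ne0\}\le C|v|^{-p-1}.$$
By the Borel–Cantelli lemma, $\tilde N(\mathbb R^p)$ is finite almost everywhere on $\{\tilde N(Q)\ne0\}$. Multiplying (7) by $k_j$ and summing gives $EN_j=\rho_j/|\det V|$.

Under C5, the extension of Proposition 5.5 and dominated convergence give
$$EN_{n,j}=\sum_\theta E\xi_{\theta,j}\to\rho_j\int\varphi_{\theta_0}(Va)\,da=EN_j.\qquad∎$$

**Proof of Theorem 5.4.** A sum over $\mathbb G_n$ is $n^p$ times the integral of a step function. Use coordinates $\theta=x+a/\sqrt n$, with $x\in\mathcal M$ and $a\in\mathcal N_x$. Then $n^p\,d\theta$ equals $n^{(p+m)/2}\,da\,dx$ times a bounded factor that tends pointwise to one. The one-cube limit for degenerate components now gives $ED_n=o(n^{m/2})$.

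Choose a finite continuous partition of unity on $\mathcal M$ whose supports have diameter below $\delta_1/2$. For a member $\beta$ and an index $j$, put
$$X_n=n^{-m/2}\sum_\theta\beta(\pi\theta)\xi_{\theta,j},\qquad Y_{n,\varepsilon}=\int_{\mathcal M}(\beta c_j)(x)\,\chi_\varepsilon\big(\Pi_xS(x)/\sqrt n\big)\,dx.$$
The weight $c_j$ is bounded, by (2) and (5). We show that $X_n$ and $Y_{n,\varepsilon}$ are close in $L^2$.

For $x\ne\tilde x$, add independent isotropic Gaussian errors of variances $\varepsilon^2$ and $\eta^2$ to $\Pi_xG(x)$ and $\Pi_{\tilde x}G(\tilde x)$. Let $q_{\varepsilon,\eta}(x,\tilde x)$ be the resulting joint density at zero.

For two points of $\mathcal M$ we have $E\Delta=0$, so (3) applies. Nearby tangent spaces are close, and we may decrease $\delta_1$ if necessary. Thus, for $\omega\in\mathcal T_x$ and $\tilde\omega\in\mathcal T_{\tilde x}$,
$$\operatorname{Var}\{\omega'G(x)+\tilde\omega'G(\tilde x)\}\ge c\{|\omega+\tilde\omega|^2+|x-\tilde x||\tilde\omega|^2\}.$$
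Fourier inversion gives $q_{\varepsilon,\eta}\le C|x-\tilde x|^{-m/2}$, an integrable bound. Hence
$$\Psi(\varepsilon,\eta)=\iint(\beta c_j)(x)(\beta c_j)(\tilde x)\,q_{\varepsilon,\eta}(x,\tilde x)\,dx\,d\tilde x$$
is finite and continuous at $(0,0)$.

Consider $EX_n^2$. By Lemma 3.1 and Proposition 4.2(c), pairs of cubes within distance $\delta$ contribute $O(\delta^{m/2})+o(1)$. For the other pairs, Proposition 5.5(c) gives the limiting integrand
$$\beta(x)\beta(\tilde x)\rho_j(x)\rho_j(\tilde x)\,\varphi_{x,\tilde x}(V(x)a,V(\tilde x)\tilde a).$$
Proposition 4.2(c), used with each of the two points first, provides an integrable bound. The matrix $V(x)$ maps $\mathcal N_x$ bijectively to itself. Integrating over $a,\tilde a$ therefore leaves the tangential density at zero, divided by the two normal determinants. Letting $\delta\downarrow0$ gives $EX_n^2\to\Psi(0,0)$.

In the same way, Propositions 5.5(b) and 4.2(a) give $EX_nY_{n,\varepsilon}\to\Psi(0,\varepsilon)$. The central limit theorem gives $EY_{n,\varepsilon}^2\to\Psi(\varepsilon,\varepsilon)$. Consequently,
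$$\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}E(X_n-Y_{n,\varepsilon})^2=0.$$

The central limit theorem in $L^2(\mathcal M;\mathbb R^p)$ gives $Y_{n,\varepsilon}\leadsto Y_\varepsilon$, where $Y_\varepsilon$ has $G$ in place of $S/\sqrt n$. This holds jointly over $j$ and $\beta$. Since $EY_\varepsilon Y_\eta=\Psi(\varepsilon,\eta)$, the family $Y_\varepsilon$ is Cauchy in $L^2$, with limit $\mathcal L(\beta c_j)$. It follows that $X_n\leadsto\mathcal L(\beta c_j)$ jointly. Sum over $\beta$. The bounded second moments give convergence of the means. ∎

### 5.3 Proof of Proposition 5.5

Call an observation *near* if it is $(\theta_n,r/n)$-near with $r=2K\sqrt p$, and *far* otherwise. We first prove (a).

*Step 1: the near observations.* Mark each by its switching index $l$ and by $s=nu_l(\theta_n,Z)$. By the first paragraph of Appendix A, the marked observations converge to a Poisson process with intensities $\mu_{l,x}\otimes ds$ on $\{|s|\le rB(z)\}$. This process includes every hyperplane that meets the window.

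We pass to an almost sure representation, as Kang et al. (2022) do for observations near a change-plane. We may then condition on a convergent sequence of $k$ near observations, with limit $(s_i,w_i,\kappa_i)_{i\le k}$. The other $n-k$ observations are i.i.d. from the law of $Z$ conditioned to be far.

*Step 2: the far observations.* Their contribution to $n^2R_n(\theta_n+t/n)$ is smooth on the window. Its gradient at zero is $S^f=\sum_{\rm far}g(\theta_n,Z_i)$. By C1 and Rosenthal's inequality, there is a deterministic $\eta_n\to0$ such that its Hessian stays within $\eta_n$ of $H$, except with probability $o(n^{-p})$. We discard this event.

We claim that
$$n^{p/2}\Pr(S^f\in\cdot)\to\varphi_x(V(x)a)\,\mathrm{Leb}\quad\text{vaguely}.\tag{9}$$
This is a triangular version of the theorem of Stone (1965), and we give the argument. By (1) and Lemma 4.1, $ES^f/\sqrt n\to V(x)a$. On any compact set, the characteristic function of one summand is eventually bounded in modulus by $e^{-c|\omega|^2}$. Near zero this follows from the nonsingular covariance and bounded third moments. Elsewhere it follows from C4 and locally uniform convergence.

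Let $f$ be continuous and integrable, with compactly supported Fourier transform $\hat f$. The central limit theorem and dominated convergence give
$$n^{p/2}Ef(S^f)=(2\pi)^{-p}\int\hat f(\omega/\sqrt n)\,Ee^{i\omega'S^f/\sqrt n}\,d\omega\to\varphi_x(V(x)a)\int f.$$
Apply this to $f_0(y)e^{iv'y}$ for all $v$, where $f_0$ is one strictly positive function of this kind. Lévy's continuity theorem gives weak convergence of the measures weighted by $f_0$, and hence (9).

*Step 3: stability of the record.* Suppose that the values of $S^f$ converge along a sequence. For near observation $i$, put
$$v_{ni}(t)=nu_l(\theta_n+t/n,Z_i),\qquad J_{ni}(t)=(\nabla f_+-\nabla f_-)(\theta_n+t/n,Z_i).$$
Then $v_{ni}\to s_i+w_i't$ in $C^2$, and $J_{ni}\to\kappa_iw_i$ in $C^1$.

Let $\Phi_n$ be the rescaled risk with each observation kept on its piece at $t=0$. Then $\nabla\Phi_n\to y+Ht$ in $C^1$. Here $y$ is the limit of $S^f$ plus a constant determined by the near observations.

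For large $n$, the $v_{ni}$ that vanish at a common point of the closed window have independent gradients, because this holds in the limit. Every sign pattern then occurs near that point. Write $[\tau]=\min(\max(\tau,0),1)$. The critical points are exactly the $t$-components of the solutions of
$$\nabla\Phi_n(t)+\sum_{i\le k}\big([\tau_i]-1\{s_i>0\}\big)J_{ni}(t)=0,\qquad v_{ni}(t)=\tau_i-[\tau_i]\quad(i\le k).$$
This system converges uniformly on compact sets to the system for $F_y$. The convergence is in $C^1$ away from $\tau_i\in\{0,1\}$.

By Appendix C, for almost every $y$ the limit system has finitely many solutions over $\overline{W_K}$. At each one the Jacobian is nonsingular, no $\tau_i$ equals $0$ or $1$, and no coordinate of $t$ is an integer. The inverse function theorem gives exactly one nearby solution for large $n$. Uniform convergence excludes all others.

For the kinks through such a point, use the functions $(f_+-f_-)/2$ as coordinates. The loss of observation $i$ becomes a smooth function plus $\operatorname{sign}(\kappa_i)$ times the absolute value of its coordinate. The corresponding partial derivative of the smooth part of $nR_n$ is $1-2\tau_i\in(-1,1)$. The rescaled restricted Hessian tends to $H_\Omega$. Thus the point is nondegenerate and has the same index as its limit, and eventually $\mathcal P_n(\theta_n)=\mathcal P$.

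*Step 4: integration.* By Step 3, almost every value of $S^f$ has a neighborhood on which the record eventually equals the limiting record. The record is empty unless $|S^f|\le C(1+\sum_{\rm near}B(Z_i))$. Together with (9) and translation invariance of Lebesgue measure, this proves (a) conditionally on the near observations.

Multiplied by $n^{p/2}$, the conditional expectation is bounded in absolute value by $C(1+\sum_{\rm near}B(Z_i))^p$. For $k\le n/2$ this follows from inequality (11) below, and for $k>n/2$ it is immediate. The bound is uniformly integrable by (1). This proves (a).

*Step 5: the extensions.* For (b), insert $\exp\{i\tilde\omega'\sum_{\rm far}g(\tilde x,Z_i)/\sqrt n\}$ in Step 2. The quantity $(1-|Ee^{i\zeta}|^2)^{1/2}$ is subadditive in $\zeta$. So the joint characteristic function is at most $\exp(-c|\omega|^2+C|\tilde\omega|^2)$ in modulus, and the Fourier argument applies for each $\tilde\omega$.

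Integrate over $\tilde\omega$, using the bound $n^{p/2}Ef_0(S^f)\le C$. This gives (9) with the weight $\chi$ and the stated conditional factor. The near observations do not affect the limit, since $\chi$ is uniformly continuous. Steps 3 and 4 are unchanged.

For (c), C4′(a) makes the probability of being near both windows $o(1/n)$. The two limiting Poisson processes are therefore independent. Apply Step 2 in $\mathbb R^{2p}$ to the observations far from both windows, using the nonlattice assumption in C4′(a). Then apply Step 3 in each window, and Step 4 with $2p$ in place of $p$. ∎

## 6. Applications

In each example, C1 and C5 are immediate on a small bounded $\Theta$. The switching functions have the form $\alpha(\theta)'z+\alpha_0(\theta)$ with $\alpha\ne0$. Suppose that $z$ has a density which decays faster than every power and is continuous near these hyperplanes. Integrating along $\alpha(\theta)$ verifies C2(a) and (b). The measure $\mu_{l,x}$ is the density times surface measure on the hyperplane, divided by $|\alpha(x)|$. Independent noise with all moments can be included.

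### 6.1 A ReLU unit

Let $Y=(\theta_0'X)_++\epsilon$, where $X\sim N(0,I_p)$, $p\ge2$ and $\theta_0\ne0$. The noise is independent of $X$, centered and nondegenerate, with all moments. Take $\ell=\{Y-(\theta'X)_+\}^2/2$.

The score $-\epsilon X1\{\theta_0'X>0\}$ is nonlattice. We have $H=I/2$, $w=X$ and $\kappa=-\epsilon$. With $\tau=E|\epsilon|/(\sqrt{2\pi}\,|\theta_0|)$,
$$A_+=A_-=\frac\tau2\Big(I-\frac{\theta_0\theta_0'}{|\theta_0|^2}\Big).$$
Theorem 5.2 gives
$$\sum_j\lambda^jEN_{n,j}\to(1+\tau+\tau\lambda)^{p-1}.$$
The limiting mean number of local minima is $(1+\tau)^{p-1}$. It is exponential in the dimension at every fixed positive ratio of noise to signal.

### 6.2 The $k$-means criterion

Let $\ell=\min_{i\le k}|Z-c_i|^2/2$ and $\theta=(c_1,\dots,c_k)$. Lloyd's map replaces each center by the mean of its cell. Let $\theta_0$ be a fixed point of the population map, with distinct centers, distinct bisectors and cell probabilities $p_i>0$. Let $J$ be the Jacobian of the map at $\theta_0$, and assume $\det(I-J)\ne0$.

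Every nonzero linear functional of the score has a continuous component, so C4 holds. Here $H=\operatorname{diag}(p_iI)$, $A_+=0$ and $V=H(I-J)$. Therefore
$$\sum_j\lambda^jEN_{n,j}\to\frac{\det(I+\lambda J)}{|\det(I-J)|}.$$
The points of index zero are the fixed points of the empirical Lloyd algorithm without ties.

For $Z$ uniform on $[0,1]$ and $k\ge2$, only bisectors of neighboring centers are needed. The matrix $4(I-J)$ is tridiagonal, with diagonal $(3,2,\dots,2,3)$ and off-diagonal entries $-1$. Its determinant is $4k$. So the mean number of fixed points near the optimum tends to $4^{k-1}/k$.

Next take $k=2$ and a centered Gaussian law with principal variances $\sigma_1^2>\dots>\sigma_d^2>0$. Consider the symmetric split along axis $i$. The nonzero eigenvalues of $J=H^{-1}A_-$ are $2/\pi$ and $\sigma_l^2/\sigma_i^2$ for $l\ne i$. Hence
$$EN_{n,0}\to\frac{\pi}{\pi-2}\prod_{l\ne i}\frac{\sigma_i^2}{|\sigma_i^2-\sigma_l^2|}.$$
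For $i\ge2$ this split is a strict population saddle, yet it produces empirical local minima with nonvanishing probability.

### 6.3 Phase retrieval

Let $X\sim N(0,I_p)$ with $p\ge3$, and let $e$ be a unit signal. Both losses below have a sphere of saddles $\mathcal M=\{r_0u:u\perp e,\ |u|=1\}$, of dimension $p-2$. At $x=r_0u$, we write matrices in the decomposition $\mathbb Ru\oplus\mathbb Re\oplus\mathcal T_x$.

The scores are piecewise polynomial in $X$. A linear functional of them can be lattice only if each of its polynomial pieces is constant. The switching hyperplanes at distinct nearby points of $\mathcal M$ are distinct, as C4′(a) requires.

**The amplitude loss.** Let $\ell=(|X'\theta|-|X'e|)^2/2$. Then
$$g=XX'\theta-|X'e|\operatorname{sign}(X'\theta)X,\qquad r_0=2/\pi.$$
On $\{X'x=0\}$ we have $w=X$ and $\kappa=-2|X'e|$. This gives
$$H=I,\qquad A_+=0,\qquad A_-=\operatorname{diag}(0,2,I),\qquad V=\operatorname{diag}(1,-1,0).$$

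Take $P_\theta=\theta\theta'/|\theta|^2$. The Lipschitz bound in C4′(b) holds because $|X'\theta|\le h|X|$ whenever the sign changes. The matrix $\Gamma(x,v)$ is positive definite on $u^\perp$. Across $\{X'x=0\}$, the polynomial representing $\omega'g(x,X)$ changes by $\pm2(X'e)(X'\omega)$. This change is nonconstant unless $\omega=0$. Neither $g(\tilde x,X)$ nor the nonconstant polynomial $(X'u)(X'v)$ changes form there. The remaining requirements of C4′ follow.

We obtain $\sum_jc_j\lambda^j=(1+\lambda)^{p-2}(1+2\lambda)$. The tangential score has covariance $(1-4/\pi^2)I$. Thus
$$n^{1-p/2}N_{n,0}\leadsto\mathcal L(1),\qquad EN_{n,0}\sim\Big(\frac{n}{2\pi-8/\pi}\Big)^{p/2-1}.$$
Since $E\mathcal L(1)>0$, there are at least $cn^{p/2-1}$ local minima with probability bounded away from zero. They are spurious, because $R_n(e)=0$ while $R$ is bounded away from zero on $U$. For $p=2$, Theorem 5.2 gives $EN_0=1$ at each of the two saddles.

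**The robust loss.** Let $\ell=|(X'\theta)^2-(X'e)^2|$. The radius $r_0\approx0.4416$ solves
$$\arctan r_0+r_0/(1+r_0^2)=\pi/4$$
(Davis, Drusvyatskiy and Paquette, 2020). The switching functions are $X'(\theta\mp e)$. On their zero sets,
$$w=X=\frac{\zeta(u\pm r_0e)}{\sqrt{1+r_0^2}}+\Pi_xX,\qquad\kappa=\frac{4r_0|\zeta|}{\sqrt{1+r_0^2}}.$$
Each kink measure has mass $\{2\pi(1+r_0^2)\}^{-1/2}$, and after normalization $(\zeta,\Pi_xX)$ is standard normal. Put $\gamma=8r_0/\{\pi(1+r_0^2)\}$. Then $A_-=0$ and
$$A_+=\gamma\operatorname{diag}\Big(\frac2{1+r_0^2},\frac{2r_0^2}{1+r_0^2},I\Big),\qquad H=-\gamma\operatorname{diag}(0,2,I).$$
The formula for $H=2E[\operatorname{sign}\{(X'x)^2-(X'e)^2\}XX']$ follows from polar coordinates and $Hx=\nabla R(x)=0$.

Take $P_\theta=0$. The two kink hyperplanes span $\mathbb R^p$ and contain $\mathcal T_x$, so $\Gamma(x,v)\succ0$. Up to a factor $\pm2$, a linear functional of the two scores equals $(X'x)(X'\omega)\pm(X'\tilde x)(X'\tilde\omega)$. Both inner signs occur on open sets, and both polynomials are constant only if $\omega=\tilde\omega=0$. Hence C4′ holds.

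By (6),
$$\sum_jc_j\lambda^j=\gamma^{p-2}(1+\lambda)^{p-2}\{r_0^2+(1+r_0^2)\lambda\}.$$
The tangential score has covariance $4r_0^2I$. Theorem 5.4 gives $n^{1-p/2}N_n\leadsto(c_0,\dots,c_p)\mathcal L(1)$ and
$$EN_{n,0}\sim r_0^2\Big(\frac{8n}{\pi^3(1+r_0^2)^2}\Big)^{p/2-1}.$$
Near the saddle sphere, this sharpens the first moment bound of Wang, Díaz and Jiang (2026) to an asymptotic equality and includes $p=3$.

## 7. Discussion

The population Hessian alone does not determine the empirical landscape of a nonsmooth loss. When $H$ is semidefinite, its decomposition into $H$, $A_+$ and $A_-$ determines the mean counts at an isolated critical point.

Three questions remain. We have proved that the local time in the phase retrieval examples is positive with positive probability, but not that it is positive almost surely. The exponential growth in Sections 6.1 and 6.2 concerns means, and typical counts may be smaller. Finally, the dimension is fixed throughout, and we do not know how fast it may grow before the formulas change.

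## Appendix A. Proof of Lemma 4.1

Let $\theta\to x$ and $\varepsilon\downarrow0$, and fix $r$. Restrict the measure $\varepsilon^{-1}\Pr\{(Z,u_l(\theta,Z)/\varepsilon)\in\cdot\}$ to $\{|s|\le rB(z)\}$. By C2(b) and (1), it converges weakly to the same restriction of $\mu_{l,x}\otimes ds$. All powers of $B$ are uniformly integrable for these measures. By C2(c) and continuity, the probability of being $(\theta,r\varepsilon)$-near through two switching functions is $o(\varepsilon)$.

(a) At a fixed $\theta$, almost surely no switching function vanishes. Dominated convergence gives $\nabla R=Eg$. The moment bounds follow from (1) and
$$|\Delta|\le Bh+2B\,1\{Z\text{ is }(\theta,h)\text{-near}\}.$$

(b) Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the gradient increment of the piece in force at $\theta$. Then $|\Delta_1|\le Bh$ and $E\Delta_1/h\to H(x)v$.

Apply the first paragraph with $\varepsilon=h$ and $r=1$. Along sequences converging to almost any $(z,s)$, we have $u_l(\tilde\theta,\cdot)/h\to s+w'v$. Therefore
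$$\Delta_2\to\kappa w\,[1\{s+w'v>0\}-1\{s>0\}].$$
The bracket has integral $w'v$ in $s$, and its square has integral $|w'v|$. The extended continuous mapping theorem and uniform integrability give both limits.

(c) If (2) failed for all $c,\delta_1$, compactness and (b) would give a unit $v\in\mathcal N_x$ with $V(x)v=0$. This contradicts C3.

If the last assertion failed, there would be a convergent sequence as in (b) with $V(x)v=0$, along which the best constant in (3) tends to zero. Then $v\in\mathcal T_x$, so $m\ge1$. By the Lipschitz bound in C4′(b),
$$(g(\theta,Z),P_\theta\Delta/h)\to(g(x,Z),P_x\nabla^2\ell(x,Z)v)\quad\text{in }L^2.$$
The covariance of $(I-P_\theta)\Delta/\sqrt h$ tends to $(I-P_x)\Gamma(x,v)(I-P_x)$. Its covariance with the preceding pair is $O(\sqrt h)$, by (a). Both limiting diagonal blocks are positive definite by C4′(b), a contradiction. ∎

## Appendix B. Proof of Proposition 4.2

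For $h\le\delta_1$, put
$$b=1+nh,\qquad\Lambda=\sqrt b\,(I-P_\theta)+\sqrt{1+nh^2}\,P_\theta.$$
We prove that, for every $k$,
$$E[(T_\theta T_{\tilde\theta})^kI_\theta I_{\tilde\theta}]\le\frac{C_kn^{-p/2}d_\theta^{-k}}{\det\Lambda}\,(1+n|\Lambda^{-1}E\Delta|)^{-k}.\tag{10}$$

We use the inequality of Esseen (1968): for a random vector $Y$ of fixed dimension and any $\eta>0$,
$$\sup_y\Pr(|Y-y|\le1)\le C_\eta\int_{|\omega|\le\eta}|Ee^{i\omega'Y}|\,d\omega.\tag{11}$$
We also use $|Ee^{i\zeta}|^2\le1-\operatorname{Var}\zeta+CE|\zeta|^3$. By C4 and continuity, $\operatorname{Cov}g(\theta,Z)\succeq cI$ near $\mathcal M$. Hence a sum of at least $n/3$ copies of $g(\theta,Z)$ gives mass at most $Cn^{-p/2}$ to any unit ball.

Suppose that (3) holds. For $\zeta=\omega'g+\tilde\omega'\Delta$,
$$E|\zeta|^3\le C\{|\omega|^3+h|(I-P_\theta)\tilde\omega|^3+h^3|P_\theta\tilde\omega|^3\}.$$
For small $\eta$ this is dominated by (3). The unit-ball bound for sums of $(g,\Delta)$ is therefore $Cn^{-p/2}/\det\Lambda$.

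Split the sample into two halves. For half $i$, let $X_i$ be one plus its contribution to $T_\theta+T_{\tilde\theta}$, plus the norm of its centered sum of $(g/\sqrt n,\Lambda^{-1}\Delta)$. By Rosenthal's inequality, Lemma 4.1(a) and C4′(b), all moments of $X_i$ are uniformly bounded.

Consider the event that $X_2\le X_1$ and $I_\theta I_{\tilde\theta}=1$. By Lemma 3.1, each of
$$T_\theta,\quad T_{\tilde\theta},\quad|S(\theta)|,\quad|S(\tilde\theta)|,\quad\sqrt n|\nabla R(\theta)|,\quad n|\Lambda^{-1}E\Delta|$$
is at most $CX_1$. Given the first half, the sum of $(g,\Delta)$ over the second half must lie in a specified ball of radius $CX_1$. Under (3), this event thus contributes at most
$$\frac{Cn^{-p/2}}{\det\Lambda}\,E\big[X_1^{2k+2p};\ CX_1\ge\sqrt n|\nabla R(\theta)|+n|\Lambda^{-1}E\Delta|\big].$$
The event $X_1\le X_2$ is treated in the same way. By (2), $|\nabla R(\theta)|\ge c\operatorname{dist}(\theta,\mathcal M)$. Markov's inequality now gives (10).

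If (3) is unavailable, use the ball bound for $g$ alone. This gives (10) without $\det\Lambda$. In this case $|E\Delta|\ge ch$, so $1+n|\Lambda^{-1}E\Delta|\ge c\sqrt b$. Since $\det\Lambda\le b^{p/2}$, increasing $k$ restores the missing factor. This argument includes $h=0$, which proves (a). It always applies when $m=0$, which proves (b).

The first claim in (c) follows from $\det\Lambda\ge(nh^2)^{p/2}$. For the second, take $k>p$, fix $\theta$, and put $x=\pi\theta$. Sum (10) over those $\tilde\theta$ for which $b$ lies in one dyadic range. Since $\nabla R$ is Lipschitz and $\Lambda\succeq I$, the sum is bounded by a constant times the corresponding integral in the variable $n\tilde\theta$.

Integrate first along $\mathcal N_x$. By (2), the normal component of $nE\Delta$ is a bi-Lipschitz function of this variable. Hence the last factor in (10) integrates to at most
$$C\det(\Lambda|_{\mathcal N_x})=Cb^{-m/2}\det\Lambda.$$
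The tangential integration contributes $Cb^m$. Each dyadic range therefore contributes at most $Cn^{-p/2}d_\theta^{-k}b^{m/2}$. Sum over the ranges with $b\le1+n\delta$, and use $\sum_\theta n^{-p/2}d_\theta^{-k}\le Cn^{m/2}$. ∎

## Appendix C. Proof of Theorem 5.1

The offsets $s_i$ have Lebesgue intensity. So almost surely the hyperplanes through any common point have independent normals. For the same reason, no face of the arrangement lies in a coordinate hyperplane at an integer level.

Consider a relatively open face cut out by $q$ hyperplanes with normal matrix $\Omega$. A point $t$ of this face is critical exactly when
$$-y=Ht+\sum_{i=1}^q\tau_i\kappa_iw_i+y_0,\qquad\tau\in[0,1]^q,$$
where $y_0$ is constant on the face. The right side is an affine function of $(t,\tau)$, which ranges over a set of dimension $p$. Splitting $\mathbb R^p$ into $\ker\Omega'$ and its orthogonal complement makes this map block triangular. Its absolute Jacobian is
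$$|\kappa_1\cdots\kappa_q|\,|\det H_\Omega|\,\det(\Omega'\Omega)^{1/2}.$$

The images of singular maps are null sets. So are the images of the sets where some $\tau_i\in\{0,1\}$ or $t$ has an integer coordinate. For every $y$ outside these countably many null sets, each face contains at most one critical point. That point is nondegenerate, with index $\#\{i:\kappa_i<0\}+\operatorname{ind}H_\Omega$. This is the regularity used in Section 5.3.

Integrating over $y$, a face contributes its Jacobian times its $(p-q)$-dimensional volume in $Q$. The faces within the flat $\{\Omega't=-s\}$ fill it up to a null set. By the coarea formula,
$$\int_{\mathbb R^q}\operatorname{vol}_{p-q}(Q\cap\{\Omega't=-s\})\,ds=\det(\Omega'\Omega)^{1/2}.$$
The expected sum over unordered $q$-tuples of Poisson points is $1/q!$ times the integral against the product intensity. This proves (5). The integrals are finite because $|\kappa||w|^2\le2B^2$.

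For a symmetric matrix $M$ and a weight $\alpha$ with $\int|\alpha||w|^2d\nu_x<\infty$,
$$\det\Big(M+\int\alpha ww'\,d\nu_x\Big)=\sum_{q=0}^p\frac1{q!}\int\alpha_1\cdots\alpha_q\,D_M(\Omega)\,d\nu_x^{\otimes q}.\tag{12}$$
Indeed, for invertible $M$, Jacobi's identity for complementary minors gives $D_M(\Omega)=\det M\det(\Omega'M^{-1}\Omega)$. Then (12) is the Cauchy–Binet expansion. The general case follows by continuity.

Take $\alpha=\kappa_++\lambda\kappa_-$. If $H\succeq0$, each nonzero term in (5) has $\operatorname{ind}H_\Omega=0$, and we take $M=H$. If $H\preceq0$, that index is $p-q$ and $\lambda^{p-q}|D_H|=D_{-\lambda H}$, so we take $M=-\lambda H$. This gives (6). ∎
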